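\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,nicefrac}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\wh}{\widehat}
\newcommand{\quot}[1]{\nicefrac{\Gamma}{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title{Quotient Graphs and Isospectrality without Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the isospectrality theorem of Parzanchevski
and Band, including the existence of the quotient quantum graphs on
which it rests. The quotient by a representation $R$ is obtained by
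applying $\Hom_{\CC G}(R,-)$ to the spaces of admissible boundary data,
so its vertex matrices never have to be computed. Exactness and
self-adjointness of the quotient follow together, because this
operation preserves direct sums. The method also gives an exact
quotient for every proper quantum graph whose spectrum is not all of $\CC$.
\end{abstract}

\maketitle

\section{Introduction}

Kac \cite{Kac} asked how much of the shape of a drum is recorded in
its frequencies. Many of the examples in which some of it is lost come
from symmetry. Sunada \cite{Sunada} obtained isospectral manifolds by
dividing one manifold by two suitable subgroups of a finite group, and
an extension of his method led Gordon, Webb and Wolpert \cite{GWW} to
isospectral planar domains.

Parzanchevski and Band \cite{PB} discovered that a quantum graph
$\Gamma$ can be divided by any linear representation $R$ of a group of
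its symmetries, and that inducing $R$ to a larger group does not change
the spectrum of the quotient. Their result has two parts. The first,
\cite[Theorem 3]{PB}, derives the isospectrality from the defining
property of a quotient, by one application of Frobenius reciprocity.
The second, \cite[Theorem 5]{PB}, contains the difficulty. It says that
a graph with this property exists, and that it has the correct number
of boundary conditions when $\Gamma$ is self-adjoint. We prove both
parts in full, as theorems \ref{thm:main} and \ref{thm:construction}.
For the first we keep the original argument. Our contribution is a
one-page proof of the second, which uses only elementary linear algebra
and the standard criterion for self-adjoint vertex conditions.

Section \ref{sec:graphs} sets up quantum graphs and reviews the earlier
constructions. Section \ref{sec:algebra} contains the algebraic part,
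and section \ref{sec:building} the construction. We end with examples
and two questions.

\section{Quantum graphs}\label{sec:graphs}

A \emph{quantum graph} $\Gamma$ has a finite set $V$ of vertices and a
finite set $E$ of edges, each edge $e$ being an interval $[0,l_e]$ that
joins two distinct vertices. Write $E_v$ for the set of edges at $v$,
and $d_v=|E_v|$. A function $f$ on $\Gamma$ is a tuple of smooth
functions $f_e:[0,l_e]\to\CC$. Its values and its outgoing derivatives
at $v$ form two vectors $f|_v,f'|_v\in\CC^{E_v}$, on which we impose a
condition
\[
A_v\,f|_v+B_v\,f'|_v=0 .
\]
As in \cite{PB}, we speak of a \emph{generalized} quantum graph when
the matrices may have any number of rows, of a \emph{proper} one when
they are square, and of an \emph{exact} one when moreover each
$(A_v\,|\,B_v)$ has rank $d_v$. The condition depends only on the
subspace
\[
L_v=\ker(A_v\,|\,B_v)\subseteq\CC^{E_v}\oplus\CC^{E_v},
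\]
and any choice of subspaces defines a generalized quantum graph. It can
be written as a proper graph iff $\dim L_v\geq d_v$ for all $v$, and as
an exact graph iff $\dim L_v=d_v$ for all $v$.

Let $\Phi_\Gamma(\lambda)$ be the space of solutions of $-f''=\lambda f$
that obey the vertex conditions, and put
$\HH(\Gamma)=\bigoplus_{\lambda\in\CC}\Phi_\Gamma(\lambda)$. This is a
$\CC[x]$-module, with $xf=-f''$. Two graphs are \emph{isospectral} if
their $\lambda$-eigenspaces have the same dimension for every $\lambda$.

By the criterion of Kostrykin and Schrader (\cite{KS}, see also
\cite[\S1.4.1]{BK}), the Laplacian of $\Gamma$ is self-adjoint iff, at
every vertex, $(A_v\,|\,B_v)$ has rank $d_v$ and $A_vB_v^\dagger$ is
Hermitian. We then call $\Gamma$ \emph{self-adjoint}. In terms of the
map $J(a,b)=(-b,a)$, the criterion takes the familiar form
\begin{equation}\label{eq:sa}
L_v^\perp=JL_v\qquad\text{for all }v .
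\end{equation}
Indeed, $L_v^\perp$ consists of the vectors
$(A_v^\dagger y,B_v^\dagger y)$, so $A_vB_v^\dagger$ is Hermitian iff
$JL_v^\perp\subseteq L_v$, that is, iff $L_v^\perp\subseteq JL_v$. The
rank condition says that the two sides have equal dimensions.

A \emph{dummy vertex} is a vertex of degree two at which the two values
agree and the two outgoing derivatives sum to zero. It satisfies
\eqref{eq:sa}. Inserting one in an edge does not change $\HH(\Gamma)$,
because a solution of $-f''=\lambda f$ is determined by its value and
derivative at one point. In particular parallel edges, which we allow
and \cite{PB} does not, can always be removed.

It is convenient to treat parallel edges of equal length as one edge.
In a \emph{vector-valued graph}, $f_e$ takes values in a
finite-dimensional space $W_e$, and the condition at $v$ is that
$(f|_v,f'|_v)$ lie in a given subspace
\[
L_v\subseteq W_v\oplus W_v,\qquad\text{where }W_v=\bigoplus_{e\in E_v}W_e .
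\]
This is only notation. Choosing a basis of each $W_e$ turns it into a
generalized quantum graph with $\dim W_e$ copies of $e$, one for each
coordinate of $f_e$.\footnote{An edge with $W_e=0$ disappears. As in
\cite{PB}, a graph may be left with no edges, and then $\HH=0$.} If
\eqref{eq:sa} holds for some inner products on the spaces $W_e$, all
direct sums being orthogonal, then orthonormal bases give an exact,
self-adjoint graph.

\medskip

We know of two earlier constructions of quotient graphs. The original
one \cite[\S4.2]{PB}, developed further in \cite{BPB}, chooses orbit
representatives and bases of $R$ adapted to their stabilizers, and
computes the new vertex matrices by vectorization and Kronecker
products. These matrices may have too many rows, and their rank is then
found by a calculation with characters. Band, Berkolaiko, Joyner and
Liu \cite[\S6]{BBJL} gave a more compact construction for self-adjoint
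graphs, and proved that it preserves self-adjointness (see also the
account in \cite[\S4]{JL}). They replace the matrices $A,B$ of the whole
graph by $(A+iB)^{-1}A$ and $(A+iB)^{-1}B$, show that these commute with
the group, and compress them to a space of intertwiners. It then has to
be verified that the compressed matrices define the right functions and
are self-adjoint conditions.

As in \cite{BBJL}, the edges of our quotient are basis vectors of spaces
of intertwiners, and we use the same inner product on these spaces. The
difference is at the vertices, where we need no normalization,
compression or rank computation. The description of vertex conditions
by subspaces goes back to \cite{KS}, and vector-valued graphs are
discussed in \cite{Post}. The first step of our proof imitates the
classical description of functions on a covering space as sections of a
bundle over the base; see \cite{Sunada,CP} for this circle of ideas.

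\section{Algebra}\label{sec:algebra}

Let a finite group $G$ act on $\Gamma$. This means that $G$ acts by
graph automorphisms, with $l_{ge}=l_e$ and $gL_v=L_{gv}$, where $g$
moves a vector indexed by edges according to $(gw)_e=w_{g^{-1}e}$. Then
$G$ acts on each $\Phi_\Gamma(\lambda)$ by $gf=f\circ g^{-1}$. If $R$ is
a representation of $G$, always complex and finite-dimensional, then $x$
acts on $\Hom_{\CC G}(R,\HH(\Gamma))$ by composition.

\begin{defn}[\cite{PB}]
A (generalized) quantum graph $\Gamma'$ is a \emph{$\quot{R}$-graph} if
\[
\HH(\Gamma')\cong\Hom_{\CC G}(R,\HH(\Gamma))
\quad\text{as $\CC[x]$-modules.}
\]
\end{defn}

\begin{thm}\label{thm:main}
Suppose that $G$ acts on $\Gamma$, and let $R$ be a representation of
a subgroup $H\leq G$. The $\quot{R}$-graphs are precisely the
$\quot{\Ind_H^GR}$-graphs, and any two of them are isospectral.
\end{thm}

\begin{proof}
Recall that $\Ind_H^GR=\CC G\otimes_{\CC H}R$. For any $\CC G$-module
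$X$, the map
\begin{equation}\label{eq:frob}
\Hom_{\CC G}(\Ind_H^GR,X)\longrightarrow\Hom_{\CC H}(R,X),\qquad
\varphi\mapsto\big(r\mapsto\varphi(1\otimes r)\big),
\end{equation}
has the inverse $\psi\mapsto(g\otimes r\mapsto g\psi(r))$. For
$X=\HH(\Gamma)$ it commutes with $x$, which gives the first assertion.
The second holds because an isomorphism of $\CC[x]$-modules preserves
the kernel of $x-\lambda$.
\end{proof}

\begin{cor}\label{cor:pair}
Representations $R_1,R_2$ of subgroups of $G$ which induce isomorphic
representations of $G$ have isospectral quotients $\quot{R_1}$ and
$\quot{R_2}$.
\end{cor}

\begin{rem*}
This is the argument of \cite{PB}, and Pesce \cite{Pesce} had used it to
prove Sunada's theorem. It involves only the module $\HH(\Gamma)$, so it
also covers the manifolds of \cite[\S6]{PB}.
\end{rem*}

It remains to show that there are graphs to which the theorem applies.

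\section{Building the quotient graphs}\label{sec:building}

\begin{thm}\label{thm:construction}
Let a finite group $G$ act on a (possibly generalized) quantum graph
$\Gamma$, and let $R$ be a representation of $G$. Then a generalized
$\quot{R}$-graph exists. If $\Gamma$ is self-adjoint, this graph can be
taken to be proper, exact and self-adjoint.
\end{thm}

\subsection{Intuition}

A symmetry need not preserve the equations imposed at a vertex, which
is why it is laborious to carry them to the quotient. It does preserve
their solutions. If we lay all the edges of each orbit on top of one
another, then $G$ no longer moves any point, and $\Gamma$ is described
by finitely many $\CC G$-modules: the possible values on each orbit of
edges, and the admissible data at each orbit of vertices. To apply
$\Hom_{\CC G}(R,-)$ to the eigenfunctions, it is enough to apply it to
these modules.

\subsection{Method}\label{sub:method}

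For a $\CC G$-module $X$ write $\wh X=\Hom_{\CC G}(R,X)$. We use two
immediate properties of this operation.
\begin{enumerate}
\item[(a)] If $Y\subseteq X$ is a submodule, then $\wh Y$ consists of
the elements of $\wh X$ with values in $Y$.
\item[(b)] If $X=\bigoplus_iX_i$ as modules, then
$\wh X=\bigoplus_i\wh X_i$. The sum may be infinite, since
$\dim R<\infty$.
\end{enumerate}

\begin{proof}[Proof of theorem \ref{thm:construction}]
\emph{Step 1: folding.} Put a dummy vertex in the middle of every edge,
and from now on let $V$ and $E$ refer to the subdivided graph. Each edge
joins an old vertex to a new one, so its two ends lie in different
orbits. Its coordinate $t$, measured from the old vertex, is respected
by $G$.

Consider the graph whose vertices and edges are the orbits
$\nu\in\nicefrac{V}{G}$ and $\varepsilon\in\nicefrac{E}{G}$, with the
inherited incidences and lengths, and set
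$W_\varepsilon=\CC^{\varepsilon}$. No edge has both ends in $\nu$, so
the sum of the spaces $W_\varepsilon$ at $\nu$ is
$W_\nu=\bigoplus_{v\in\nu}\CC^{E_v}$. We may therefore put
\[
L_\nu=\bigoplus_{v\in\nu}L_v\subseteq W_\nu\oplus W_\nu .
\]
This vector-valued graph is $\Gamma$ itself, with the components of a
function grouped as $f_\varepsilon=(f_e)_{e\in\varepsilon}$. The spaces
$W_\varepsilon$ are $\CC G$-modules, $L_\nu$ is a submodule because
$gL_v=L_{gv}$, and $G$ now acts on functions pointwise:
\begin{equation}\label{eq:pointwise}
(gf)_\varepsilon(t)=g\cdot f_\varepsilon(t).
\end{equation}

\emph{Step 2: the quotient.} Let $\wh\Gamma$ be the vector-valued graph
with the same vertices, edges and lengths, and with
\[
\wh W_\varepsilon\ \text{ in place of }W_\varepsilon,\qquad
\wh L_\nu\ \text{ in place of }L_\nu .
\]
This makes sense: by (b) the sum of the edge spaces at $\nu$ is
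$\wh W_\nu$, and by (a) and (b) we have
$\wh L_\nu\subseteq\wh W_\nu\oplus\wh W_\nu$.

The rule
\begin{equation}\label{eq:swap}
F_\varepsilon(t)(r)=\varphi(r)_\varepsilon(t)
\end{equation}
is a linear bijection between linear maps $\varphi$ from $R$ to the
functions on $\Gamma$, and tuples $F$ of smooth functions
$F_\varepsilon:[0,l_\varepsilon]\to\Hom_\CC(R,W_\varepsilon)$. It commutes
with differentiation in $t$, so $-F''=\lambda F$ iff every $\varphi(r)$
solves the same equation. By \eqref{eq:pointwise}, $\varphi$ is
$\CC G$-linear iff each $F_\varepsilon$ takes values in
$\wh W_\varepsilon$. In that case $(F|_\nu,F'|_\nu)$ is the
$\CC G$-linear map $r\mapsto(\varphi(r)|_\nu,\varphi(r)'|_\nu)$, and by
(a) it lies in $\wh L_\nu$ iff every $\varphi(r)$ obeys the condition at
$\nu$. Hence
\[
\Phi_{\wh\Gamma}(\lambda)\cong\Hom_{\CC G}(R,\Phi_\Gamma(\lambda)),
\]
with $x$ acting on both sides as $\lambda$. Summing over $\lambda$ and
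using (b), we see that any choice of bases for the spaces
$\wh W_\varepsilon$ makes $\wh\Gamma$ a generalized $\quot{R}$-graph.

\emph{Step 3: exactness and self-adjointness.} Let $\Gamma$ be
self-adjoint. Summing \eqref{eq:sa} over $v\in\nu$ gives an orthogonal
decomposition $W_\nu\oplus W_\nu=L_\nu\oplus JL_\nu$. Since $J$ is
invertible and commutes with $G$, property (b) gives
\[
\wh W_\nu\oplus\wh W_\nu=\wh L_\nu\oplus J\wh L_\nu .
\]
Fix any basis $(b_j)$ of $R$, and give each $\wh W_\varepsilon$ the inner
product
\[
\langle\varphi,\psi\rangle=\sum_j\langle\varphi(b_j),\psi(b_j)\rangle .
\]
The same formula then holds on $\wh W_\nu\oplus\wh W_\nu$. If
$\varphi\in\wh L_\nu$ and $\psi\in J\wh L_\nu$, every term vanishes,
because $L_\nu\perp JL_\nu$. Thus $\wh L_\nu^{\,\perp}=J\wh L_\nu$, which
is \eqref{eq:sa} for $\wh\Gamma$. In orthonormal bases $\wh\Gamma$ is
therefore exact, hence proper, and self-adjoint.
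\end{proof}

\subsection{Remarks}

The proof is complete. The following remarks relate it to \cite{PB} and
draw some further consequences.

\subsubsection{}\label{sub:same}

The graph $\wh\Gamma$ is the one that the construction of \cite{PB}
produces from the subdivided $\Gamma$. Fix $e\in\varepsilon$, with
stabilizer $G_e$. Sending $\varphi$ to the form
$\alpha(r)=\varphi(r)_e$ identifies $\wh W_\varepsilon$ with the
$G_e$-invariant linear forms on $R$; the inverse is given by
$\varphi(r)_{ge}=\alpha(g^{-1}r)$. These forms make up the dual of the
fixed space $R^{G_e}$. A basis of $R^{G_e}$ thus provides coordinates on
$\wh W_\varepsilon$, and in these coordinates \eqref{eq:swap} is the
encoding map $\Psi$ of \cite[\S4.2]{PB}.

\subsubsection{}

Exactness at $\nu$ is proved in \cite[Proposition 6]{PB} under a weaker
assumption than self-adjointness: for some $v\in\nu$, the matrix
$(A_v\,|\,B_v)$ is row-equivalent to $(\omega(M-I)\,|\,M+I)$, with
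$\omega\neq0$ and $M$ invertible. This too needs no characters. Following
\cite{PB}, consider $\xi(a,b)=\omega a-b$. If $(a,b)\in L_v$ and
$b=\omega a$, then $2\omega Ma=0$, so $\xi$ is injective on $L_v$. As
$\dim L_v\geq d_v$, it maps $L_v$ onto $\CC^{E_v}$. Since $\xi$ commutes
with $G$, it is an isomorphism of modules $L_\nu\to W_\nu$, and so
$\dim\wh L_\nu=\dim\wh W_\nu$.

\subsubsection{}

It is asked in \cite[\S7]{PB} whether $\quot{R}$ and $\quot{\Ind_H^GR}$
can be made isometric by a choice of bases. With bases chosen for each
orbit of edges, they can. The modules $W_\varepsilon$ and $L_\nu$ of a
$G$-orbit are the direct sums of the corresponding modules of the
$H$-orbits inside it. Apply \eqref{eq:frob} with $X=W_\varepsilon$ and
$X=L_\nu$, and transport the bases. The two quotients then have the same
edges and the same conditions. The only difference is that several
vertices of $\quot{R}$ may be drawn as one vertex of $\quot{\Ind_H^GR}$,
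with no condition coupling them. For $H=\{1\}$ and $R=\CC$ we recover
Mutlu's theorem \cite{Mutlu} that $\Gamma$ itself arises as $\quot{\CC G}$.

\subsubsection{}

If vertices may be merged, a different direct sum gives exact quotients
well beyond the self-adjoint case.

\begin{prop}\label{pro:nonsa}
Let $G$ act on a proper quantum graph $\Gamma$, and suppose that some
$\lambda\in\CC$ is not an eigenvalue of $\Gamma$. Then an exact
$\quot{R}$-graph exists for every representation $R$ of $G$.
\end{prop}

\begin{proof}
In the notation of section \ref{sub:method}, let
$W=\bigoplus_\varepsilon W_\varepsilon$ and $L=\bigoplus_\nu L_\nu$. The
module $\bigoplus_\nu(W_\nu\oplus W_\nu)$ of all boundary data is $W^4$,
since every edge has two ends. Let $S\subseteq W^4$ consist of the
boundary data of all solutions of $-f''=\lambda f$, with no vertex
conditions imposed. It is a submodule, and the data at $t=0$ identify it
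with $W^2$. We have $L\cap S=0$ because $\lambda$ is not an eigenvalue,
and $\dim L\geq2\dim W$ because $\Gamma$ is proper. So $W^4=L\oplus S$,
and (b) gives $\dim\wh L=2\dim\wh W$.

Once bases are chosen, $\wh\Gamma$ has $\dim\wh W$ edges. Insert two dummy
vertices in each of them, and merge all the other vertices into a single
one carrying the condition $\wh L=\bigoplus_\nu\wh L_\nu$. The
eigenfunctions do not change, and the new vertex has degree
$2\dim\wh W=\dim\wh L$.
\end{proof}

\section{Examples}

\subsection{A vertex on a mirror}

Let $v$ be a dummy vertex with edges $e$ and $se$, where $s\in G$ is an
involution fixing $v$, and suppose that $G_e$ is trivial. By section
\ref{sub:same}, $\wh W_\nu$ is the dual space of $R$, and a form $\alpha$
on $e$ corresponds to $\alpha\circ s$ on $se$. The condition at $v$ thus
becomes
\[
\wh L_\nu=\{(\alpha,\beta):\ \alpha\circ s=\alpha,\ \ \beta\circ s=-\beta\}.
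\]
For $\dim R=1$ this is a Neumann leaf if $s$ acts as $1$, and a Dirichlet
leaf if $s$ acts as $-1$. If $s$ acts by
$\frac12\left(\begin{smallmatrix}\sqrt3&-1\\-1&-\sqrt3\end{smallmatrix}\right)$,
we get $(2-\sqrt3)\alpha_1+\alpha_2=0$ and $(2+\sqrt3)\beta_1-\beta_2=0$.
These are the conditions at the vertex $v_4$ of the dihedral example in
\cite[\S5]{PB}.

A small version of that example is a circle of length $4l$, with the
dihedral group $D_4$ of order eight acting on it. Let $R_1$ be the
character sending two perpendicular reflections to $1$ and $-1$, and let
$R_2$ be the character sending the quarter turn to $i$. Both induce the
two-dimensional irreducible representation of $D_4$. The first quotient
is an interval of length $l$ with a Neumann end and a Dirichlet end. The
second is a circle of length $l$ around which functions gain a factor
$\pm i$, depending on the orientation. As corollary \ref{cor:pair}
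predicts, both have the simple eigenvalues $((2n+1)\pi/2l)^2$, $n\geq0$.

\subsection{A graph that is not self-adjoint}

Join $u$ to $w$ by two edges of equal length, exchanged by a group of
order two. Require $f_1-f_2$ to vanish together with its derivative at
$u$, and $f_1+f_2$ to do so at $w$. This graph is exact and has no
eigenvalues. For trivial $R$, the graph $\wh\Gamma$ is an interval with
no condition at $u$ and two conditions at $w$. It is not proper, but it
becomes exact when $u$ and $w$ are merged, as in proposition
\ref{pro:nonsa}.

\section{Summary and open questions}

A quantum graph with an action of $G$ amounts to modules
$W_\varepsilon$ and $L_\nu$ over its graph of orbits, and the quotient by
$R$ is obtained by applying $\Hom_{\CC G}(R,-)$ to each of them. The
defining property of the quotient is an exchange of two variables, and
its exactness and self-adjointness come from one direct sum. We leave
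two questions open.
\begin{itemize}
\item Does proposition \ref{pro:nonsa} remain true for exact graphs of
which every complex number is an eigenvalue?
\item For which $\Gamma$ and $R$ do the spaces $\wh W_\varepsilon$ have
bases in which every $\wh L_\nu$ splits into Neumann and Dirichlet
conditions?
\end{itemize}

\end{document}
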